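\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mm}{\mathfrak m}

\title{The uniqueness theory for infinitely degenerate hypersurfaces in $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove finite jet determination for mappings of real hypersurfaces, and of generic submanifolds of any codimension, at points where the Levi form may vanish to infinite order. At such points the formal manifold can be Levi-flat, and formal methods give no information. The result holds for all Gevrey manifolds whose degeneracy is at most exponential along one sequence of points. It also holds for every set definable in an o-minimal structure, at every limit of points of bounded nondegeneracy order and type. The proof counts the jets of iterated automorphisms at a nearby nondegenerate point.
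\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The {\it Probl\`eme local} of Poincar\'e \cite{Po} asks for all biholomorphisms between two given germs of real hypersurfaces. It has an existence part and a uniqueness part. The second can be put as follows.

\smallskip
\noindent{\bf Uniqueness problem.} Given a germ $(M,p)$ of a real submanifold of $\C^N$, decide whether the local biholomorphisms carrying it to another germ are determined by finitely many derivatives at $p$.
\smallskip

For real-analytic $M$ this is usually treated as a question about the Taylor series of $M$ at $p$. In the smooth category there are points where the Taylor series says nothing. The hypersurface
\[
\im w=e^{-1/|z|^2}
\]
is strictly pseudoconvex at all points with $z\ne0$ small. Its Taylor series at $0$ is that of the hyperplane $\im w=0$, whose formal automorphisms are not determined by any finite jet. For such a hypersurface, rigidity at $p$ has to come from terms beyond all orders.

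We show that it does, under very weak assumptions. No symmetry, pseudoconvexity or minimality is needed, and the defining function is not required to have any special form.

\subsection{Historical background of the uniqueness problem}
At Levi-nondegenerate points of a hypersurface, $2$-jets suffice, by the work of Cartan, Tanaka and Chern--Moser (see \cite{CM}). For real-analytic generic submanifolds of finite type, finite jet determination was obtained by Baouendi--Ebenfelt--Rothschild under finite nondegeneracy (see \cite{BER}), and by Baouendi--Mir--Rothschild \cite{BMR} under holomorphic nondegeneracy.

Infinite type points of real-analytic hypersurfaces were treated by Ebenfelt--Lamel--Zaitsev \cite{ELZ} in $\C^2$, and by Juhlin \cite{Ju} in $\C^N$. Here $2$-jets no longer suffice \cite{Ko}. The normal form of Ebenfelt--Kossovskiy--Lamel \cite{EKL} gives the jet order at non-resonant points of generic infinite type in $\C^2$. It starts from the factorization $\im w=(\re w)^m\psi$ with $m$ finite, and from the singular ODE attached to it.

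For smooth manifolds, Ebenfelt \cite{Eb} and Kim--Zaitsev \cite{KZ} constructed complete differential systems at finitely nondegenerate points of finite type. All of these theorems require the Taylor series of $M$ at $p$ to be nondegenerate in some sense.

At points of infinite order degeneracy, the published results known to us concern vector fields or special models in $\C^2$; see Kim--Ninh \cite{KN}, Hayashimoto--Ninh \cite{HN} and \cite{NDPK}. The recent boundary rigidity theorem of Lou--Qiao--Wang--Zhong \cite{LQWZ} allows such points on bounded domains, but it concerns self-maps of the whole domain and not germs.

\subsection{Main results}
We say that a germ $(M,p)$ of a smooth generic submanifold has \emph{finite jet determination} if there is an integer $k$ with the following property. Two germs of smooth CR diffeomorphisms of $(M,p)$ onto a germ $(M^*,p^*)$ with the same $k$-jet at $p$ have the same Taylor series at $p$. In particular, \emph{two local biholomorphisms of $(M,p)$ onto $(M^*,p^*)$ with the same $k$-jet are equal}.

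A point of $M$ is \emph{$\ell$-regular} if $M$ is finitely nondegenerate of order at most $\ell$ and of type at most $\ell$ there. In Section 2.1 we define a function $\Delta_\ell\ge0$ on $M$ which is positive exactly at these points. For a hypersurface, $\Delta_2$ is bounded below by a multiple of the fourth power of the modulus of the Levi determinant.

\begin{theorem}\label{t1}
Let $M\subset\C^N$ be a generic submanifold of some Gevrey class, and let $p\in M$. Suppose that for some $\ell$ and $\kappa>0$ there are points $q_j\to p$ in $M\setminus\{p\}$ with
\begin{equation}\label{exp}
\Delta_\ell(q_j)\ge\exp\bigl(-|q_j-p|^{-\kappa}\bigr).
\end{equation}
Then $(M,p)$ has finite jet determination. In particular, this holds for a Gevrey hypersurface whose Levi determinant $\mathcal L$ satisfies $|\mathcal L(q_j)|\ge\exp(-|q_j-p|^{-\kappa})$ along one such sequence.
\end{theorem}

Nothing is assumed away from the sequence $q_j$. For instance, $M$ may have Levi-flat open pieces accumulating at $p$, and its Levi form may change sign infinitely often.

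Theorem \ref{t1} is a case of a statement about arbitrary smooth manifolds, which weighs degeneracy against regularity. Take $p=0$ and write $M$ as a graph $\im w=\varphi(x)$, $x=(z,\re w)$, with $d\varphi(0)=0$. Let $E_\nu$ be the uniform distance, on a fixed small cube about $0$, from $\varphi$ to the polynomials of degree at most $\nu$.

\begin{theorem}\label{t2}
Let $M$ be a $C^\infty$ generic submanifold. Suppose that there are $\ell$, $B>0$ and $\ell$-regular points $x_j\to0$, $x_j\neq0$, such that, with $\nu_j=\lfloor|x_j|^{-B}\rfloor$,
\begin{equation}\label{H}
\text{for every $A>0$,}\qquad E_{\nu_j}\le\Delta_\ell(x_j)^A\quad\text{for all large $j$.}
\end{equation}
Then $(M,0)$ has finite jet determination.
\end{theorem}

\begin{remark}
Condition \eqref{H} always holds if $\Delta_\ell$ is not flat at $0$. This includes every point of a connected real-analytic generic submanifold which is holomorphically nondegenerate and somewhere of finite type, the setting of a question in \cite{BMR}. Our concern here is the flat case.
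\end{remark}

If the defining equations are tame, then neither a bound on the flatness nor any smoothness at $p$ is needed.

\begin{theorem}\label{t3}
Let $E\subset\C^N$ be definable in an o-minimal expansion of the real field. Suppose that, for some $\ell$, the point $p$ is a limit of points at which $E$ is an $\ell$-regular generic submanifold of class $C^{\ell+1}$. Then there is an integer $k$ such that local biholomorphisms of $(E,p)$ onto any germ are determined by their $k$-jets. If $E$ is a smooth generic submanifold at $p$, then $(E,p)$ has finite jet determination.

If $p$ is a limit of Levi-nondegenerate hypersurface points of $E$, then the leading terms of the automorphisms of $(E,p)$ tangent to the identity span a real vector space of dimension at most $N^2+2N$.
\end{theorem}

This covers all sets defined by restricted analytic functions, real powers and exponentials \cite{DMM}. Examples are corners of semianalytic domains, and hypersurfaces as flat as $\im w=\exp(-e^{1/|z|})$. In $\C^2$ it gives the exact analogue of the theorem of \cite{ELZ}.

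\begin{corollary}\label{c2}
A definable smooth hypersurface $M\subset\C^2$ has finite jet determination at $p$ if and only if it is not Levi-flat in any neighborhood of $p$.
\end{corollary}

\begin{remark}
The order $k$ cannot be bounded in terms of $N$. Let $M_k\subset\C^2$ be the branch through $\{\im w=0,\ z=0\}$ of
\[
\im(w^k)=|w|^{2k}e^{-1/|z|^2}.
\]
It has the form $\im w=u\,g(u^ke^{-1/|z|^2})$, where $u=\re w$ and $g$ is analytic with $g(0)=0\ne g'(0)$. It satisfies the hypotheses of Theorems \ref{t1} and \ref{t3}, and its Taylor series at $0$ is Levi-flat. It is preserved by $w\mapsto w(1+\tau w^k)^{-1/k}$, $\tau\in\R$, and these maps have trivial $k$-jet.
\end{remark}

Finally, invertibility of the maps can be dropped when the nondegenerate points approach $p$ from enough directions.

\begin{theorem}\label{t4}
Let $M,M^*\subset\C^N$ be smooth generic submanifolds of the same dimension through $0$. Assume one of the following.
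\begin{enumerate}
\item[(a)] For a dense set of unit vectors $e\in T_0M$ there is a sequence as in Theorem \ref{t2} which tends to $0$ in the direction $e$.
\item[(b)] $M$ is definable, and for some $\ell$ its $\ell$-regular points are dense near $0$.
\end{enumerate}
Let $F_0:(M,0)\to(M^*,0)$ be a smooth CR map whose Taylor series has Jacobian determinant not identically zero. Then there is $k$ such that every smooth CR map $(M,0)\to(M^*,0)$ with the same $k$-jet as $F_0$ has the same Taylor series as $F_0$.
\end{theorem}

\subsection{Principal method}
In \cite{EKL} a degenerate hypersurface is replaced by a singular ODE. Here no differential equation is available at $p$, and the dynamical system we use is the automorphism group itself.

Suppose that $b$ automorphisms tangent to the identity have linearly independent leading terms. We iterate them at a nondegenerate point at distance $t$ from $p$. After magnification by $1/t$, the iterates approximate the flows of the leading terms. This produces about $t^{-b}$ equivalences whose jets are $t$-separated. On the other hand, the jets of equivalences at a nondegenerate point lie in a set of bounded dimension. If the complexity of this set is at most a fixed power of $1/t$, then its metric entropy bounds $b$.

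The ingredients have well-known sources. Iterating a map tangent to the identity is H.~Cartan's device. Obtaining flows as limits of renormalized iterates is standard in the theory of pseudogroups (see Nakai \cite{Na}). The entropy estimate is due to Vitushkin, and combining it with polynomial approximation is Yomdin's method (see \cite{YC}). Lemma \ref{inf} is an effective form of the argument by reflection identities and Segre sets in \cite{BER}.

Section 2 contains preliminaries. Section 3 reduces the problem to counting jets, and Section 4 describes the jets of equivalences at a regular point. Theorems \ref{t1} and \ref{t2} are proved in Section 5, Theorem \ref{t3} in Section 6, and Theorem \ref{t4} in Section 7.

\subsection{Concluding remark: the scope of the results}
We do not treat smooth manifolds which are neither definable nor subject to \eqref{H}, and we do not address the existence part of the {\it Probl\`eme local}. For maps which are only smooth, our conclusion concerns Taylor series. This cannot be improved, since even real-analytic nonflat hypersurfaces can have nontrivial smooth CR automorphisms with trivial Taylor series \cite{KL}. Our theorems embed the holomorphic stability group in a finite jet group. We do not claim that the image is closed; for smooth manifolds, stability groups need not be Lie groups \cite{KZ2}.

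\section{Preliminaries}

\subsection{Generic submanifolds}
Let $M\subset\C^N$ be generic, of CR dimension $n\geq1$, codimension $d\geq1$ and real dimension $m=2n+d$. In linear coordinates $Z=(z,w)\in\C^n\times\C^d$ it is given near $p=0$ by
\[
\rho:=\im w-\varphi(x)=0,\qquad x=(z,\re w)\in\R^m,\qquad\varphi(0)=0,\quad d\varphi(0)=0.
\]
We write $Z(x)$ for the point of $M$ over $x$. Let $L_1,\dots,L_n$ be the CR vector fields with $L_j\bar z_k=\delta_{jk}$. They annihilate holomorphic functions, and their coefficients are rational functions of $d\varphi$.

Let $A_\ell$ be the sum of the squared moduli of all $N\times N$ determinants formed from the vectors $L^\alpha\rho^i_Z$ with $|\alpha|\le\ell$ and $1\le i\le d$. Let $B_\ell$ be the analogous sum for the $m\times m$ determinants formed from the brackets $[V_1,[V_2,\dots,V_k]\dots]$ with $k\le\ell$ and $V_i\in\{L_j,\bar L_j\}$. Put
\[
\Delta_\ell=A_\ell B_\ell.
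\]
This is a rational function of the derivatives of $\varphi$ of orders $1$ to $\ell+1$, without poles where $\|d\varphi\|\le1/2$. It is positive exactly at the $\ell$-regular points. For a hypersurface, each of $A_2$ and $B_2$ is bounded below by a multiple of $|\mathcal L|^2$.

For $0<t\le1$ and any set $E$ we write $E^t=t^{-1}E$. Thus $M^t$ is the graph of $\varphi^t(x)=t^{-1}\varphi(tx)$. Each of the above determinants is multiplied by a bounded power of $t$ under this rescaling. Hence the corresponding function $\Delta^t_\ell$ for $M^t$ satisfies
\begin{equation}\label{scale}
\Delta_\ell^t(x/t)\ge t^{c_0}\Delta_\ell(x),\qquad c_0=c_0(N,\ell).
\end{equation}

\subsection{Automorphisms and their leading terms}
A smooth CR map defined on a smooth generic submanifold $M$ has a smooth extension to $\C^N$ whose $\bar\partial$ vanishes to infinite order on $M$ \cite[Ch.~9]{Bo}. The Taylor series of the extension at a point of $M$ is a holomorphic formal series. Its $k$-jet and the $k$-jet of the CR map determine each other.

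For a set $E$ with $0\in\overline E$, let $\mathcal G(E)$ be the group of germs of $C^\infty$ diffeomorphisms $H$ of $(\C^N,0)$ such that $H(E)=E$ and $\bar\partial H$ vanishes to infinite order on $E$. It contains the holomorphic automorphisms of $(E,0)$. If $E$ is a smooth generic submanifold, it also contains extensions of all smooth CR automorphisms of $(E,0)$.

Suppose that the Taylor series of $H\in\mathcal G(E)$ at $0$ is $\id+P+\cdots$, with $P\ne0$ homogeneous of degree $k\ge2$. We call $P$ the \emph{leading term} of $H$, and view it as a holomorphic vector field. Let $\mathfrak l(E)$ be the real span of all leading terms.

If $\dim\mathfrak l(E)<\infty$, only finitely many degrees occur. Then, for some $k$, every $H\in\mathcal G(E)$ with trivial $k$-jet has trivial Taylor series. Applying this to $H=H_2^{-1}\circ H_1$ shows that \emph{Theorems \ref{t1}--\ref{t3} follow from bounds on $\dim\mathfrak l$}.

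\subsection{Semialgebraic and definable sets}
We use the following standard facts.
\begin{enumerate}
\item[(S1)] A continuous semialgebraic map on a compact semialgebraic set extends to a continuous semialgebraic map on the ambient Euclidean space. Such a map is H\"older continuous on compact sets, by the \L ojasiewicz inequality \cite[\S2.6]{BCR}.
\item[(S2)] A semialgebraic subset of a product $\R^i\times\R^j$ is a finite union of cells. Each cell is homeomorphic, over its projection $C'\subset\R^i$, to the product of $C'$ with an open cube \cite[\S2.3]{BCR}.
\item[(S3)] A subset of $\R^m$ defined by a fixed number of polynomial equations and inequalities of degree at most $\nu$ has $O(\nu^m)$ connected components. This is the Oleinik--Petrovsky--Milnor--Thom bound \cite[Ch.~4]{YC}.
\item[(S4)] In an o-minimal structure, the members of a definable family have a bounded number of connected components. Definable maps do not raise dimension, dimension is subadditive in fibrations, and definable functions on open sets are of class $C^j$ on a dense open subset, for each $j$. A definable subset of $\R^i$ of dimension less than $i$ has measure zero \cite{vdD}.
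\end{enumerate}

\subsection{Polynomial approximation}
Let $Q=[-\delta,\delta]^m$ be the cube used to define $E_\nu$, and let $\varphi_\nu$ be a best approximation of $\varphi$ of degree at most $\nu$.

\begin{lemma}\label{approx}
If $\varphi$ is smooth near $Q$, then $E_\nu=O(\nu^{-A})$ for every $A$, and for every $s$
\[
\|\varphi-\varphi_\nu\|_{C^s(Q)}\le C_s\,\nu^{2s}E_\nu^{1/2}.
\]
If $\varphi$ is of Gevrey order $\sigma$ near $Q$, then $E_\nu\le C\exp(-c\,\nu^{1/\sigma})$ for some $c>0$.
\end{lemma}

\begin{proof}
The bounds on $E_\nu$ follow by truncating the Fourier series of the function $\varphi(\delta\cos\theta_1,\dots,\delta\cos\theta_m)$. The polynomials $\varphi_\nu$ are uniformly bounded on $Q$, so Markov's inequality gives $\|\varphi_\nu\|_{C^{2s}(Q)}=O(\nu^{4s})$. Now apply $\|f\|_{C^s}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2s}}^{1/2}$ to $f=\varphi-\varphi_\nu$.
\end{proof}

\section{Reduction to a counting problem}

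From now on, $t$ runs through a sequence tending to $0$.

\begin{definition}\label{adm}
Let $e_t\in E^t$ converge to a unit vector $e$, and let $U$ be a closed ball about $e$ of radius at most $1/2$. An \emph{admissible system of size $b$} at $(e_t)$ consists of smooth maps $H_1^t,\dots,H_b^t:U\to\C^N$, defined for small $t$, with two properties.
\begin{enumerate}
\item[(i)] There are integers $h_i\ge1$ and holomorphic vector fields $P_1,\dots,P_b$ near $U$, linearly independent over $\R$, such that
\[
H_i^t=\id+t^{h_i}\bigl(P_i+O(t)\bigr)\quad\text{in $C^j(U)$, for every $j$.}
\]
\item[(ii)] At each point of $E^t$ in the interior of $U$, the map $H_i^t$ has a holomorphic Taylor series, and it maps the germ of $E^t$ onto a germ of $E^t$.
\end{enumerate}
A \emph{word} is the germ at $e_t$ of a composition of the $H_i^t$, all of whose intermediate points lie in the interior of $U$.
\end{definition}

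Suppose that $H_1,\dots,H_b\in\mathcal G(E)$ have linearly independent leading terms $P_i$, of degrees $k_i$. By Taylor's formula, the maps
\begin{equation}\label{resc}
H_i^t(Z)=t^{-1}H_i(tZ)
\end{equation}
form an admissible system of size $b$ at any such $(e_t)$, with $h_i=k_i-1$. It is therefore enough to bound the size of admissible systems.

Words have many distinct jets. In the next statement, jets include the value of the map.

\begin{proposition}\label{many}
Given an admissible system of size $b$, let $K$ be such that the $K$-jets of $P_1,\dots,P_b$ at $e$ are linearly independent over $\R$. Let $s\ge K$ and $A,\varepsilon>0$. Then there is $c>0$ such that, for small $t$, there are at least $c\,t^{-b}$ words with the following properties. Their $s$-jets at $e_t$ are within $\varepsilon$ of that of the identity, and their $K$-jets at $e_t$ are at mutual distances at least $At$.
\end{proposition}

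\begin{proof}
For small $a\in\R^b$ put $\Phi_a=\exp(a_1P_1)\circ\dots\circ\exp(a_bP_b)$. The differential of $a\mapsto j^K_e\Phi_a$ at $0$ is injective. So there are $a_0,c_1>0$ such that
\[
|j^K_{e'}\Phi_a-j^K_{e'}\Phi_{a'}|\ge c_1|a-a'|
\]
for $a,a'\in[0,a_0]^b$ and all $e'$ near $e$. Decrease $a_0$ so that these flows keep $e'$ well inside $U$, and so that $j^s_{e'}\Phi_a$ is within $\varepsilon/2$ of the jet of the identity. Put
\[
F_a^t=(H_1^t)^{n_1}\circ\dots\circ(H_b^t)^{n_b},\qquad n_i=\lfloor a_it^{-h_i}\rfloor .
\]

Left composition with $\exp(\tau P_i)$ is the flow of a smooth vector field $P_i^{(s)}$ on the space of real $s$-jets. By (i), left composition with $H_i^t$ acts on this space as $\id+t^{h_i}(P_i^{(s)}+O(t))$, uniformly on compact sets. Since $h_i\ge1$, it differs from the time $t^{h_i}$ map of $P_i^{(s)}$ by $O(t^{h_i+1})$. There are $O(t^{-h_i})$ steps, and rounding $n_i$ changes the total time by at most $t$. Gronwall's inequality therefore shows that $F_a^t$ is a word and that
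\[
|j^s_{e_t}F_a^t-j^s_{e_t}\Phi_a|\le Ct,\qquad a\in[0,a_0]^b .
\]
It remains to let $a$ run through a grid of mesh $(A+2C)t/c_1$.
\end{proof}

The opposite estimate will come from Vitushkin's bound. We include its short proof. Let $V$ be a Euclidean space with fixed coordinates. A \emph{coordinate plane} is an affine subspace obtained by prescribing the values of some, possibly none, of the coordinates.

\begin{lemma}\label{vit}
Let $T\subset V$ be a definable set of dimension at most $D$, whose intersection with every coordinate plane has at most $\beta$ connected components. Let $0<t\le1$. If a subset of $T$ lies in the ball of radius $R$ about $0$, and its points are at mutual distances greater than $t\sqrt{\dim V}$, then it has at most $C\beta\,t^{-D}$ elements. Here $C$ depends only on $\dim V$ and $R$.
\end{lemma}

\begin{proof}
The projection of $T$ to any $D+1$ coordinates has measure zero. Hence, for almost every translate of the cubical grid of mesh $t$, no face of codimension greater than $D$ meets $T$. Fix such a grid. Each closed cube contains at most one of the given points.

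For each cube that contains one, choose a face of least dimension that meets $T$; this may be the cube itself. Let $\Pi$ be the coordinate plane spanned by that face. Then $\Pi$ has codimension at most $D$. The relative boundary of the face misses $T$, so its relative interior contains a component of $T\cap\Pi$. Thus each plane $\Pi$ contains at most $\beta$ chosen faces. Only $O(t^{-D})$ planes can occur, and each face belongs to at most $2^{\dim V}$ cubes.
\end{proof}

\section{The jets of equivalences at a regular point}

Fix $\ell$, and put
\[
r=\ell N2^{\ell+3},\qquad s=s(K)=r+\ell K\quad(K\ge r).
\]
Let $D=D(N,\ell)$ be $2N$ plus the real dimension of the space of $r$-jets of holomorphic maps $(\C^N,0)\to(\C^N,0)$. It is essential that $r$ and $D$ do not depend on $K$.

\subsection{Approximate infinitesimal automorphisms}

\begin{lemma}\label{inf}
Let $M=\{\rho=0\}$ be a real-analytic generic submanifold which is $\ell$-regular at $0$. Let $X=\sum X_j\partial_{Z_j}$ be a holomorphic vector field such that $X\rho+\bar X\rho=O(|Z|^{s+1})$ on $M$. If $j^r_0X=0$, then $j^K_0X=0$.
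\end{lemma}

\begin{proof}
Let $\mm$ be the maximal ideal in the ring of germs at $0$ of complex-valued real-analytic functions on $M$. Let $W_k$ be the ideal generated by the restrictions of the $\partial^\gamma X_j$ with $|\gamma|\le k$, and let $\bar W_k$ be its conjugate. The fields $L_j$ preserve $W_k$, and the fields $\bar L_j$ preserve $\bar W_k$. Every vector field on $M$ maps $\bar W_k$ into $\bar W_{k+1}$.

Apply $L^\alpha$, $|\alpha|\le\ell$, to the tangency relation. This gives
\[
\sum_j(L^\alpha\rho^i_{Z_j})X_j\in\bar W_\ell+\mm^{s+1-\ell}.
\]
By finite nondegeneracy, $X_j\in\bar W_\ell+\mm^{s+1-\ell}$. Since $M$ is generic, there are complex vector fields $S_1,\dots,S_N$ on $M$ which act on holomorphic functions as $\partial_{Z_1},\dots,\partial_{Z_N}$. Applying them, and then conjugating, we obtain
\begin{equation}\label{refl}
W_k\subset\bar W_{k+\ell}+\mm^{s+1-\ell-k},\qquad\bar W_k\subset W_{k+\ell}+\mm^{s+1-\ell-k}.
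\end{equation}

Call a monomial in the $L_j$ alone, or in the $\bar L_j$ alone, a \emph{block}. By \eqref{refl}, a block of length $\lambda$ maps $W_k$ into $W_{k+2\ell}+\mm^{s+1-2\ell-k-\lambda}$. Put $\mu=N2^{\ell+2}$, so that $r=2\ell\mu$. By induction, a product of at most $\mu$ blocks, of total length at most $\ell K$, maps $X_j$ into
\[
W_r+\mm^{s+1-r-\ell K}=W_r+\mm .
\]
As $j^r_0X=0$, all such derivatives of $X_j$ vanish at $0$.

We now show that these derivatives control the $K$-jet. Choose brackets $Y_1,\dots,Y_m$ of the $L_j$ and $\bar L_j$, of lengths $l_i\le\ell$, which form a basis of $\C\otimes T_0M$. Take the corresponding iterated group commutators of the formal series $\exp(\tau L_j)$ and $\exp(\tau\bar L_j)$. By the Campbell--Hausdorff formula they have the form
\[
C_i(\tau)=\exp\bigl(\tau^{l_i}Y_i+\tau^{l_i+1}Y_i'+\cdots\bigr),
\]
where all coefficients in the exponent are vector fields. Each $C_i$ is a product of fewer than $2^{\ell+1}$ of the original exponentials and their inverses.

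For a multi-index $k$ with $|k|\le K$, consider the coefficient of $\prod\tau_i^{l_ik_i}$ in $C_1(\tau_1)\cdots C_m(\tau_m)$. It is a linear combination of products of at most $m2^{\ell+1}\le\mu$ blocks, of total length at most $\ell K$. It also equals $Y_1^{k_1}\cdots Y_m^{k_m}/k!$ plus an operator of order less than $|k|$. By induction on $|k|$, all derivatives of $X_j|_M$ of order at most $K$ vanish at $0$. Applying the fields $S_i$ gives $j_0^KX=0$.
\end{proof}

\subsection{Approximate equivalences}
Let $(M,q)$ and $(M',q')$ be germs of $C^{s+1}$ submanifolds of the same dimension. An \emph{$s$-equivalence} between them is a holomorphic polynomial map $\Lambda$ of degree at most $s$, with $\Lambda(0)=0$ and $d\Lambda(0)$ invertible, such that
\[
\dist\bigl(q'+\Lambda(Z-q),M'\bigr)=O(|Z-q|^{s+1}),\qquad Z\in M .
\]
This condition depends only on the $s$-jets of the two manifolds. Modulo terms of degree greater than $s$, such maps can be composed and inverted. For a word $F$, the Taylor polynomial of degree $s$ of $F(e_t+\cdot)-F(e_t)$ is an $s$-equivalence from $(E^t,e_t)$ to $(E^t,F(e_t))$, provided that $E^t$ is a $C^{s+1}$ submanifold at $e_t$.

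\begin{corollary}\label{det}
If $M$ is generic and $\ell$-regular at $q$, then two $s$-equivalences $(M,q)\to(M',q')$ with the same $r$-jet have the same $K$-jet.
\end{corollary}

\begin{proof}
We may assume that $q=0$ and replace $M$ by the graph of its Taylor polynomial of degree $s\geq\ell+1$. It suffices to consider an $s$-equivalence $\Lambda$ of $(M,0)$ to itself with trivial $r$-jet. In the group of $s$-jets we have $\Lambda=\exp X$, where $X$ is a polynomial vector field with $j_0^rX=0$. The coefficients of $\exp(\tau X)$ are polynomials in $\tau$. They satisfy the polynomial equations defining an $s$-equivalence for all integers $\tau$, and hence for all real $\tau$. Differentiating at $\tau=0$ gives the hypothesis of Lemma \ref{inf}. So $j^K_0X=0$, and $\Lambda$ has trivial $K$-jet.
\end{proof}

We need a version of this which is stable under perturbation of the target. Let $\mathcal K$ be the set of arrays $J=(J_\gamma)_{1\le|\gamma|\le s}$, $J_\gamma\in\R^d$, of Euclidean norm at most $1/2$. Each $J\in\mathcal K$ defines the germ $M_J$ at $0$ of the graph $\im w=\sum J_\gamma x^\gamma/\gamma!$. Write $\Delta(J)$ for the value of $\Delta_\ell$ for $M_J$ at $0$. It is a continuous semialgebraic function on $\mathcal K$. Let $\mathcal B$ be the set of holomorphic polynomial maps $\Lambda$ of degree at most $s$ with $\Lambda(0)=0$, whose coefficient vector is within $1/2$ of that of the identity.

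\begin{proposition}\label{param}
There is a continuous semialgebraic map $\Psi$, defined on the whole Euclidean space of triples $(J,J',\lambda)$ with $\lambda$ an $r$-jet, such that
\[
\Delta(J)\,j^K\Lambda=\Psi(J,J',j^r\Lambda)
\]
whenever $J,J'\in\mathcal K$ and $\Lambda\in\mathcal B$ is an $s$-equivalence $M_J\to M_{J'}$.
\end{proposition}

\begin{proof}
The triples $(J,J',\Lambda)$ in question form a compact semialgebraic set. The continuous map $\Delta(J)j^K\Lambda$ is constant on the fibers of the projection $(J,J',\Lambda)\mapsto(J,J',j^r\Lambda)$. This is trivial where $\Delta(J)=0$, and it follows from Corollary \ref{det} elsewhere. By compactness, the map descends to a continuous semialgebraic map on the image of the projection. Extend it by (S1).
\end{proof}

\section{The smooth case}

\begin{proposition}\label{smooth}
Let $M$ and $x_j$ be as in Theorem \ref{t2}. Put $t=|x_j|$ and $e_t=Z(x_j)/t$, and suppose that $e_t\to e$. Then every admissible system for $M$ at $(e_t)$ has size $b\le D+mB$.
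\end{proposition}

\begin{proof}
Choose $K\ge r$ so large that the $K$-jets of $P_1,\dots,P_b$ at $e$ are independent, and put $s=s(K)$ and $\nu=\nu_j$. The constants below may depend on the system, but not on $t$.

\smallskip
\noindent{\bf Step I: the jets of words.}
For $|y|\le2$, let $J^t(y)$ be the array of derivatives of $\varphi^t$ at $y$ of orders $1$ to $s$. It is $O(t)$, and so lies in $\mathcal K$ for small $t$. Put
\[
J_0=J^t(x_j/t),\qquad\Delta_0=\Delta(J_0).
\]
By \eqref{scale}, $\Delta_0\ge t^{c_0}\Delta_\ell(x_j)>0$.

Let $F$ be a word whose $s$-jet is close to that of the identity. Then $F(e_t)$ is the point of $M^t$ over some $y$ with $|y|\le2$, and $F$ defines an $s$-equivalence $\Lambda\in\mathcal B$ from $M_{J_0}$ to $M_{J^t(y)}$. We record its $K$-jet as the point $v(F)=(y,j^K\Lambda)$ in a Euclidean space $V$. By Proposition \ref{param},
\begin{equation}\label{v}
v(F)=\bigl(y,\ \Delta_0^{-1}\Psi(J_0,J^t(y),\lambda)\bigr),\qquad\lambda=j^r\Lambda .
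\end{equation}
The functions $\varphi^t$ are uniformly Lipschitz. So Proposition \ref{many} gives at least $c\,t^{-b}$ points $v(F)$ in a fixed ball, at mutual distances greater than $(\sqrt{\dim V}+2)t$.

\smallskip
\noindent{\bf Step II: a semialgebraic approximation.}
Define $\tilde J(y)$ in the same way as $J^t(y)$, with $\varphi_\nu$ in place of $\varphi$. It is a polynomial map of degree at most $\nu$. By Lemma \ref{approx},
\[
|\tilde J(y)-J^t(y)|\le C\nu^{2s}E_\nu^{1/2},\qquad|y|\le2 .
\]
Let
\[
T=\bigl\{\bigl(y,\ \Delta_0^{-1}\Psi(J_0,\tilde J(y),\lambda)\bigr):\ |y|\le2,\ \lambda\in j^r\mathcal B\bigr\}.
\]
This is a semialgebraic set of dimension at most $D$. Let $\alpha>0$ be a H\"older exponent of $\Psi$ on a large fixed ball. By \eqref{v},
\[
\dist(v(F),T)\le C\,\frac{\nu^{2s\alpha}E_\nu^{\alpha/2}}{t^{c_0}\Delta_\ell(x_j)} .
\]
By \eqref{H}, $E_\nu^{\alpha/4}\le\Delta_\ell(x_j)$ for large $j$. By Lemma \ref{approx}, the remaining factor $E_\nu^{\alpha/4}$ is smaller than every power of $t$, while $\nu\le t^{-B}$. Hence $\dist(v(F),T)\le t$ for small $t$. It follows that $T$ contains at least $c\,t^{-b}$ points in a fixed ball, at mutual distances greater than $t\sqrt{\dim V}$.

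\smallskip
\noindent{\bf Step III: the complexity of $T$.}
We claim that $T\cap\Pi$ has at most $C\nu^m$ components for every coordinate plane $\Pi$. The point is that the exponent $m$ does not depend on $K$.

There are finitely many choices of the coordinates prescribed by $\Pi$, so we fix one. Collect $J_0$, $\Delta_0$ and the prescribed values into a parameter $\pi$. The set
\[
S=\bigl\{(\pi,y,J',\lambda):\ \Delta_0>0,\ |y|\le2,\ \lambda\in j^r\mathcal B,\ \bigl(y,\Delta_0^{-1}\Psi(J_0,J',\lambda)\bigr)\in\Pi\bigr\}
\]
is semialgebraic, and it does not depend on $t$. Decompose it into cells as in (S2), with respect to the projection that forgets $\lambda$.

For given $\pi$, the set $T\cap\Pi$ is a continuous image of $\{(y,\lambda):(\pi,y,\tilde J(y),\lambda)\in S\}$. The latter is a union of a fixed number of sets, each homeomorphic to the product of an open cube with
\[
\{y\in\R^m:\ (\pi,y,\tilde J(y))\in C'\},
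\]
where $C'$ is the projection of a cell. This last set is defined by a fixed number of polynomial conditions of degree $O(\nu)$ in $m$ variables. The claim follows from (S3).

\smallskip
Lemma \ref{vit} now gives
\[
c\,t^{-b}\le C\nu^mt^{-D}\le Ct^{-D-mB}.
\]
Letting $t\to0$, we obtain $b\le D+mB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Pass to a subsequence along which $Z(x_j)/|x_j|$ converges. By \eqref{resc} and Proposition \ref{smooth}, $\dim\mathfrak l(M)\le D+mB$. The theorem follows as explained in Section 2.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $p=0$, write $q_j=Z(x_j)$, and let $\sigma$ be the Gevrey order. After increasing $\kappa$ if necessary, either hypothesis of the theorem gives $\Delta_\ell(x_j)\ge\exp(-|x_j|^{-\kappa})$ for large $j$, with $\ell=2$ in the second case. Put $B=\sigma(\kappa+1)$. Then Lemma \ref{approx} gives $E_{\nu_j}\le C\exp(-c|x_j|^{-\kappa-1})$, which implies \eqref{H}.
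\end{proof}

\section{The definable case}

Let $E$ be definable. Fix $\ell$ and $K\ge r$, and put $s=s(K)$. Call $q\in E$ \emph{good} if $E$ is a generic $C^{s+1}$ submanifold near $q$ and is $\ell$-regular at $q$.

For a good point $q$ and $t>0$, let $R(q,t)$ be the set of all pairs $(q',j^K\Lambda)$ of the following kind. The set $E^t$ is a $C^{s+1}$ submanifold near $q'\in E^t$, of the same dimension as at $q/t$, and $\Lambda$ is an $s$-equivalence from $(E^t,q/t)$ to $(E^t,q')$. These conditions are of first order, so the sets $R(q,t)$ form a definable family.

\begin{lemma}\label{dimR}
We have $\dim R(q,t)\le D$. If $\ell=2$ and $E$ is a Levi-nondegenerate hypersurface at $q$, then $\dim R(q,t)\le N^2+2N$.
\end{lemma}

\begin{proof}
By Corollary \ref{det}, the map $(q',j^K\Lambda)\mapsto(q',j^r\Lambda)$ is injective on $R(q,t)$. This proves the first assertion.

In the second case, $q'$ varies in a set of dimension at most $2N-1$. Let $G$ be the algebraic group of $s$-equivalences of $(E^t,q/t)$ to itself. Each nonempty fiber over $q'$ is a translate of the group $j^KG$. So it suffices to show that $\dim j^KG\le N^2+1$.

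After a polynomial change of coordinates, the hypersurface is $\im w=\langle z,z\rangle$ up to terms of weight at least $3$. Here $z$ has weight $1$, $w$ has weight $2$, and the Hermitian form is nondegenerate. Filter the Lie algebra of $G$ by weight. Fields of weight at least $2K$ have zero $K$-jet. Suppose that a field in this Lie algebra has lowest component of weight $j\le2K-1$. The terms of weight $j+2$ in its tangency equation have degree at most $2K+1\le s$, so they vanish. Thus the lowest component is tangent to the hyperquadric, and it vanishes at $0$. Such fields form a space of dimension $N^2+1$ \cite{CM}, which proves the bound.
\end{proof}

\begin{proposition}\label{tame}
Let $q\to0$ through good points $q\neq0$. Put $t=|q|$ and $e_t=q/t$, and suppose that $e_t\to e$. Consider an admissible system of size $b$ at $(e_t)$ for which the $K$-jets of the $P_i$ at $e$ are independent. If $\dim R(q,t)\le D'$ along the sequence, then $b\le D'$.
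\end{proposition}

\begin{proof}
The $K$-jets of words belong to $R(q,t)$. By (S4), the intersections of the sets $R(q,t)$ with coordinate planes have a bounded number of components. Proposition \ref{many} and Lemma \ref{vit} therefore give $c\,t^{-b}\le Ct^{-D'}$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $p=0$. Let $H_1,\dots,H_b\in\mathcal G(E)$ have independent leading terms $P_i$. Choose $K\ge r$ at least as large as their degrees. Then the $K$-jets of the $P_i$ are independent at every point.

The $\ell$-regular points of class $C^{\ell+1}$ form a relatively open subset of $E$. By (S4), the good points are dense in it. So there are good points $q\to0$, $q\ne0$, and we may assume that $q/|q|$ converges. Apply Proposition \ref{tame} to the system \eqref{resc}. By Lemma \ref{dimR}, $b\le D$.

If $0$ is a limit of Levi-nondegenerate hypersurface points, we take $\ell=2$ and choose the points $q$ among them. This gives $b\le N^2+2N$. We have thus bounded $\dim\mathfrak l(E)$, and the theorem follows from Section 2.2.
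\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
If $M$ is not Levi-flat in any neighborhood of $p$, then $p$ is a limit of Levi-nondegenerate points, and Theorem \ref{t3} applies. Otherwise, near $p$, the leaves of $M$ are holomorphic graphs over the $z$-plane which depend smoothly on a real parameter $\tau$. We may assume that $p$ corresponds to $(z,\tau)=(0,0)$. For each $k\ge1$, the map $(z,\tau)\mapsto(z,\tau+\tau^{k+1})$ is a smooth CR automorphism with trivial $k$-jet and nontrivial Taylor series.
\end{proof}

\section{Maps of generic full rank}

Non-invertible maps do not form a group. However, two maps with high contact differ by a local automorphism in a cone away from the critical set, and this is all that the previous sections use.

\begin{proof}[Proof of Theorem \ref{t4}]
Extend all CR maps as in Section 2.2, and denote their Taylor series at $0$ by hats. Let $\Theta$ be the lowest homogeneous part of $\det d\widehat F_0$, and let $\theta$ be its degree. Since $T_0M$ is generic, $\Theta$ does not vanish identically on it.

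By (a) or (b), we can choose a unit vector $e\in T_0M$ with $\Theta(e)\ne0$, and points of $M$ tending to $0$ in the direction $e$ to which Proposition \ref{smooth} or Proposition \ref{tame} applies. In case (b), $M$ is smooth, so these points are good for every $K$. In either case the size of admissible systems at the resulting sequence $(e_t)$ is bounded. Fix a ball $U$ about $e$ on which $\Theta\neq0$.

Suppose that the theorem fails. Then there are CR maps $F_i$ for which $\widehat F_i-\widehat F_0$ has finite order $k_i\to\infty$. Let $Q_i\ne0$ be the lowest homogeneous part of $\operatorname{adj}(d\widehat F_0)(\widehat F_i-\widehat F_0)$, and put $P_i=Q_i/\Theta$. This vector field is holomorphic near $U$, and it is homogeneous of some degree $\kappa_i\ge k_i-\theta$. Passing to a subsequence, we may assume that $k_i\ge2\theta+2$ and that the $\kappa_i$ are distinct. The $P_i$ are then linearly independent.

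We define $H_i^t=\id+h$ on $U$ by the equation
\begin{equation}\label{impl}
F_0\bigl(tH_i^t(Z)\bigr)=F_i(tZ).
\end{equation}
Put $A_t(Z)=dF_0(tZ)^{-1}$. By Taylor's formula, in every $C^j(U)$ we have
\[
A_t=O(t^{-\theta}),\qquad t^{-1}A_t(Z)\,(F_i-F_0)(tZ)=t^{\kappa_i-1}\bigl(P_i(Z)+O(t)\bigr).
\]
Write $h=t^{\kappa_i-1}\eta$. Then \eqref{impl} becomes
\[
\eta+t^{\kappa_i}A_t(Z)\,R_t(Z,h)[\eta,\eta]=P_i(Z)+O(t),
\]
where the second order Taylor remainder $R_t$ is bounded together with all its derivatives. Since $\kappa_i\ge\theta+2$, the implicit function theorem gives a solution $\eta=P_i+O(t)$ in every $C^j(U)$. This is property (i) of Definition \ref{adm}.

To check (ii), let $q=tZ\in M$ with $Z\in U$. We have $\|dF_0(q)^{-1}\|\le Ct^{-\theta}$, and the second derivatives of $F_0$ are bounded. So $F_0$ is injective on a ball of radius $c_1t^{\theta}$ about $q$. For the same reason, and because $\dim M=\dim M^*$, the image of the part of $M$ in this ball contains all points of $M^*$ within $c_2t^{2\theta}$ of $F_0(q)$. For small $t$, one such point is $F_i(q)$, since $k_i>2\theta$. The point $tH_i^t(Z)$ also lies in the ball, since $\kappa_i>\theta$. By \eqref{impl} and injectivity, it belongs to $M$.

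Hence $H_i^t$ maps $M^t\cap U$ into $M^t$. It is a local diffeomorphism, so it maps germs of $M^t$ onto germs of $M^t$. Its Taylor series at points of $M^t$ are holomorphic, by \eqref{impl}, because those of $F_0$ and $F_i$ at points of $M$ are.

Thus $H_1^t,\dots,H_b^t$ is an admissible system for every $b$. This contradicts the bound on the size, and the theorem is proved.
\end{proof}

\end{document}
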